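\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cid}{\stackrel{\rm d}{\to}}
\newcommand{\cip}{\stackrel{\P}{\to}}
\newcommand{\pc}{p_{\rm crit}}
\newcommand{\smin}{s_{\min}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
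\newcommand{\bI}{\mathbf I}
\newcommand{\bG}{\mathbf G}
\newcommand{\bF}{\mathbf F}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bC}{\mathbf C}

\begin{document}

\title[Smallest eigenvalues of sample correlation matrices]
{Weibull limits for the smallest eigenvalues of heavy-tailed sample correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bR$ be the sample correlation matrix of $n$ observations of a $p$-dimensional vector whose iid components are regularly varying with index $\alpha\in(0,3)$. We find the limit law of the smallest eigenvalues of $\bR$ for every growth rate with $p/n\to\gamma\in[0,1)$. The entries need not be symmetric, have a density or have a finite variance. Above a critical dimension, the rescaled eigenvalues converge to a Poisson process, the smallest one is asymptotically Weibull with shape $\alpha$ and an explicit scale, and the eigenvectors localize on two coordinates. When $p$ is proportional to $n$, the smallest eigenvalue has order $n^{-1/\alpha}$ for $\alpha\le2$ and $n^{1-3/\alpha}$ for $2\le\alpha<3$, up to slowly varying factors. At the critical dimension it has a random limit in $(0,1)$. Below it, $\bR$ converges to the identity in spectral norm.
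\end{abstract}

\subjclass[2020]{Primary 60B20; Secondary 60F05, 60G55, 60G70}
\keywords{Sample correlation matrix, smallest eigenvalue, heavy tails, Poisson process, eigenvector localization}
\maketitle

\section{Introduction}

The smallest eigenvalue of a sample correlation matrix measures how close the standardized variables are to being collinear. Its reciprocal is the norm of the inverse matrix, so it governs the stability of least squares, of partial correlations and of discriminant rules. For independent light-tailed variables it stays away from zero as long as the dimension is at most a fixed fraction, smaller than one, of the sample size.

Heavy tails change this. If two variables take exceptionally large values in the same observation, then after standardization both are close to a multiple of the same coordinate vector. Independent variables can thus look almost collinear. This paper determines how small the resulting eigenvalues are and how they are distributed.

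\subsection{Model and assumptions}
Let $\mathbf X=(X_{it})$ be a $p\times n$ matrix of iid copies of a real random variable $\xi$. The sample correlation matrix is
\[
\bR=\mathbf Y\mathbf Y^\top,\qquad Y_{it}=\frac{X_{it}}{\sqrt{X_{i1}^2+\dots+X_{in}^2}}\,.
\]
We ignore the event that some row vanishes, whose probability is exponentially small. The eigenvalues of $\bR$ are listed in \emph{increasing} order, $\lambda_1\le\dots\le\lambda_p$, with orthonormal eigenvectors $v_1,\dots,v_p$. Our standing assumptions are
\begin{equation}\label{eq:tail}
\bar F(x):=\P(|\xi|>x)=x^{-\alpha}L(x),\qquad \alpha\in(0,3),\qquad \E\xi=0\ \text{ if }\alpha>1,
\end{equation}
with $L$ slowly varying, and
\begin{equation}\label{eq:growth}
p=p_n\to\infty,\qquad p/n\to\gamma\in[0,1).
\end{equation}

\subsection{Background}
Suppose first that $\gamma>0$. Under a finite fourth moment, $\lambda_1$ converges to the Mar\v cenko--Pastur edge $(1-\sqrt\gamma)^2$. This was derived by Xiao and Zhou \cite{XZ} from the corresponding theorem of Bai and Yin \cite{BY} for covariance matrices; see also Jiang \cite{Jiang}. For light tails the fluctuations are Tracy--Widom \cite{BPZ,PY}. For covariance matrices, Tikhomirov \cite{T15} showed that two moments suffice for convergence to the lower edge.

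Heiny and Mikosch \cite{HM} took up the problem of the extreme eigenvalues of $\bR$ when the fourth moment is infinite. They proved convergence to the edges under a condition on self-normalized moments, which excludes $\alpha<2$. For $\alpha<2$ the bulk of the spectrum is no longer Mar\v cenko--Pastur, and its limit was found by Heiny and Yao \cite{HY}.

The closest earlier results are those of Lin, Pan, Zhao and Zhou \cite{LPZZ} and of Li, Lin, Liu, Xie and Zhao \cite{LLLXZ}. They establish phase transitions for the smallest eigenvalue in the proportional regime. For entries with finite variance, \cite{LLLXZ} attributes outliers to \emph{collisions}, that is, to large entries in different rows of one column. It identifies the first-order limits of the extreme eigenvalues, and it obtains Poisson limits for the outliers under critical tails. When the first-order limit of $\lambda_1$ is zero, the questions of its order and its distribution remain. To our knowledge they have not been answered for any $\alpha<3$, and no limit law for $\lambda_1$ is known when the variance is infinite.

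Our starting point is an idea of Heiny, Hu and Seo \cite{HHS}, who study $\tr(\bR^2)$. They separate the terms in which two rows meet in the same column from the remaining ones. They find a critical dimension at which the leading configurations are disjoint pairs of rows, each tied to one column, and these configurations produce a limit of Poisson type. We show that the same configurations determine the lower end of the spectrum at and above that dimension.

Passing from a trace to the smallest eigenvalue raises two difficulties. First, $\lambda_1$ is typically polynomially small, while for $\gamma>0$ the rest of the matrix is a perturbation of order one. So we need a nearly optimal lower bound on the smallest singular value of $\mathbf X$. Bounds of this kind for $\alpha<2$ appear in Bao, Lee and Xu \cite{BLX}; we give a short direct proof of the version that we use. Second, the other $p-2$ rows cancel part of the difference between two colliding rows, which changes the limit law. To quantify this we study the projection onto the kernel of $\mathbf X$. Stable laws enter there for the same reason as in the resolvent equations of Belinschi, Dembo and Guionnet \cite{BDG}.

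\subsection{Contributions}
\begin{itemize}
\item We obtain the order and the joint limit law of the smallest eigenvalues of $\bR$ whenever they tend to zero under \eqref{eq:tail} and \eqref{eq:growth}. This covers infinite variance and the boundary case $\alpha=2$.
\item The scale of the limit is explicit. For $\alpha<2$ it depends on $\gamma$ through the solution of a single scalar equation.
\item The corresponding eigenvectors are asymptotically supported on two coordinates, with weights of equal modulus.
\item We show that the critical dimension of \cite{HHS} is the exact threshold both for $\lambda_1\cip0$ and for $\|\bR-\bI\|\cip0$, and we find the limit law at the threshold.
\end{itemize}

\subsection{Outline of main results}
Put
\[
\beta=\min(\alpha/2,1),\qquad \ba=\max(\alpha,2),\qquad \phi(s)=\E\big[1-e^{-s\xi^2}\big].
\]
Two scales matter. The typical norm of a row is $b_n$, and the size of the strongest collision is $u_n$. They are defined by
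\begin{equation}\label{eq:scales}
n\,\phi(b_n^{-2})=1,\qquad n\binom p2\bar F(u_n)^2\to1 .
\end{equation}
We also set
\begin{equation}\label{eq:pcrit}
\ell_n=\Big(\frac{b_n}{u_n}\Big)^2,\qquad \pc=\frac1{\sqrt n\,\bar F(b_n)} .
\end{equation}
For $\alpha<2$ one has $\pc\sim\Gamma(1-\alpha/2)\sqrt n$. For $\alpha>2$ and $\E\xi^2=1$ one has $\pc\sim n^{(\alpha-1)/2}/L(\sqrt n)$. Up to a constant factor, this is the critical dimension of \cite{HHS}. For the smallest eigenvalue, our results read
\[
\begin{cases}
\P(\lambda_1>\ell_nx)\to\exp(-\kappa x^\alpha),\ x>0, &\text{if } p/\pc\to\infty,\\
\lambda_1\cid1-\rho_1&\text{if } p/\pc\to c\in(0,\infty),\\
\lambda_1\cip1&\text{if } p/\pc\to0 .
\end{cases}
\]
The constant $\kappa$ is given in \eqref{eq:kappa}, and $\rho_1$ is the largest point of an explicit Poisson process on $(0,1)$. If $\gamma>0$, only the first case occurs. Poisson statistics are familiar for the largest eigenvalues of heavy-tailed matrices \cite{Sos,ABP}, where each eigenvalue comes from one entry. Here each comes from a pair of entries, and it also depends on the rest of the matrix.

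\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the auxiliary results and introduces collisions. The main results are in Section~\ref{sec:main}, and Section~\ref{sec:disc} gives an example and describes what remains open. The main theorems are proved in Section~\ref{sec:proofs}, and the auxiliary results in Section~\ref{sec:aux}. The appendix lists the standard inequalities that we quote.

\subsection{Notation}
Limits are taken as $n\to\infty$. An event holds \emph{with high probability} (whp) if its probability tends to one. We write $V_n\prec a_n$ if, for every fixed $\eta>0$, whp $V_n\le n^\eta a_n$. The Euclidean norm of a vector and the spectral norm of a matrix are both denoted by $\|\cdot\|$. We put $\smin(\bA)=\min_{\|w\|=1}\|\bA^\top w\|$, and $\off(\bA)$ is $\bA$ with its diagonal set to zero. The coordinate vectors are $e_i$. Constants $C$ may change from line to line. We use Karamata's theorems and Potter's bounds freely; see \cite{BGT}.

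\section{Preliminaries}\label{sec:prelim}

By Karamata's Tauberian theorem, $\phi$ is regularly varying at zero with index $\beta$. Hence $b_n=n^{1/(2\beta)+o(1)}$ and $\pc=n^{(\ba-1)/2+o(1)}$. Since $\bR$ is scale invariant, we work with
\[
\bZ=\mathbf X/b_n,\qquad Z=\xi/b_n,\qquad q(y)=\P(|Z|>y),\qquad u=u_n/b_n=\ell_n^{-1/2}.
\]
With $\bD=\diag(\bZ\bZ^\top)=\diag(D_1,\dots,D_p)$ we have $\bR=\bD^{-1/2}\bZ\bZ^\top\bD^{-1/2}$.

\subsection{Truncated moments and quadratic forms}

\begin{lemma}\label{lem:mom}
For $n^{-1/4}\le y\le n^C$,
\begin{gather*}
q(y)=y^{-\alpha}n^{-\ba/2+o(1)},\qquad \E[Z^2;|Z|\le y]=y^{2-2\beta}n^{-1+o(1)},\\
\big|\E[Z;|Z|\le y]\big|\le y^{1-\alpha}n^{-1+o(1)}.
\end{gather*}
The last two estimates also hold for the law of $Z$ conditioned on $|Z|\le y$. Moreover, $nq(\log n)\to0$.
\end{lemma}

The next lemma says that a quadratic form in a row is close to its diagonal part, and that different rows are almost orthogonal.

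\begin{lemma}\label{lem:quad}
Let $1\le M\le n$. Let $r,r'$ be independent vectors of length at most $n$, with iid entries distributed as $Z1_{\{|Z|\le M\}}$. Uniformly in symmetric matrices $\bA$ with $\|\bA\|\le1$,
\[
\E\big(r^\top\off(\bA)\,r\big)^2+\E\big(r^\top\bA r'\big)^2\le M^4n^{-1+o(1)} .
\]
\end{lemma}

For $m>0$, let $Q^{(m)}$ be a positive random variable with $\E e^{-sQ^{(m)}}=\exp(-ms^\beta)$. It is $\beta$-stable if $\alpha<2$, and it equals $m$ if $\alpha\ge2$.

\begin{lemma}\label{lem:weighted}
Fix $c>0$. Let $\pi_1,\dots,\pi_n\in[0,1]$ satisfy $\sum_t\pi_t\ge cn$, and put $Q_n=\sum_t\pi_tZ_{1t}^2$.
\begin{itemize}
\item[(a)] For large $n$ and all $y\ge n^{-1/2}$ we have $\P(Q_n\le y)\le Cy^4$, uniformly in the weights.
\item[(b)] If $n^{-1}\sum_t\pi_t^\beta\to m$, then $Q_n\cid Q^{(m)}$.
\end{itemize}
\end{lemma}

\subsection{The smallest singular value of the data matrix}
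Small eigenvalues of $\bR$ are created by the normalization. The following proposition shows that they are not already present in $\bZ\bZ^\top$.

\begin{proposition}\label{prop:smin}
Let $\widehat\bZ$ consist of the columns of $\bZ$ whose entries all have modulus at most $\log n$. Then $\smin(\widehat\bZ)^{-1}\prec1$. In particular, $\smin(\bZ)^{-1}\prec1$.
\end{proposition}

\subsection{The projection onto the kernel}
For $a>0$ and $\theta\ge0$ define
\[
\Psi_a(\theta)=\frac1{\Gamma(a)}\int_0^\infty s^{a-1}e^{-s-\theta s^\beta}\,ds .
\]
This function of $\theta$ is continuous and decreases strictly from $1$ to $0$. Hence
\begin{equation}\label{eq:m}
\Psi_1(\vartheta)=1-\gamma,\qquad m=\Psi_\beta(\vartheta)
\end{equation}
defines $\vartheta\ge0$ and $m=m(\alpha,\gamma)\in(0,1]$. We have $m=1$ if $\gamma=0$, and $m=1-\gamma$ if $\alpha\ge2$.

\begin{proposition}\label{prop:proj}
Let $\bP=(P_{st})$ be the orthogonal projection of $\R^n$ onto the kernel of $\bZ$. Then $n^{-1}\sum_tP_{tt}^\beta\cip m$.
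\end{proposition}

\subsection{Collisions and the critical dimension}
For a level $h>0$ we split
\begin{equation}\label{eq:split}
\bZ=\bH+\bB,\qquad H_{it}=Z_{it}1_{\{|Z_{it}|>h\}} .
\end{equation}
A triple $\tau=(i,j,t)$ with $i<j$ is a \emph{collision at level $h$} if $H_{it}H_{jt}\ne0$. Its \emph{collision vector} is
\[
c_\tau=\frac{\sgn(Z_{it})\,e_i-\sgn(Z_{jt})\,e_j}{\sqrt2}\in\R^p .
\]
By \eqref{eq:scales} and \eqref{eq:pcrit},
\begin{equation}\label{eq:ratio}
\frac{q(1)}{q(u)}\sim\frac{p}{\sqrt2\,\pc}\,.
\end{equation}
Thus $u\to\infty$ if and only if $p/\pc\to\infty$. If $p/\pc\to c\in(0,\infty)$, then $u^\alpha\to c/\sqrt2$.

Let $\nu$ be the measure on $[0,\infty)$ with $\nu([0,x])=x^{\alpha/2}$, and define
\begin{equation}\label{eq:kappa}
\omega=\frac{\Gamma(1+\ba/2)}{\Gamma(1+\alpha/2)}\,m^{-\ba/2},\qquad
\kappa=\frac{2^\alpha\,\Gamma(1+\ba/2)^2}{\Gamma(1+\alpha)\,m^{\ba}}\,.
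\end{equation}

\begin{lemma}\label{lem:map}
We have $\E[(Q^{(m)})^{-\alpha/2}]=\omega$. Let $\{(\chi,\chi')\}$ be a Poisson process with intensity $\nu\otimes\nu$, and mark each point with two independent copies $Q,Q'$ of $Q^{(m)}$. Then $\{(Q\chi,Q'\chi')\}$ is a Poisson process with intensity $\omega^2\,\nu\otimes\nu$. The image of this intensity under $(y,y')\mapsto(y+y')/2$ gives mass $\kappa x^\alpha$ to $[0,x]$.
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Above the critical dimension: the Weibull limit}
Let $\Theta_1<\Theta_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:tail}, \eqref{eq:growth} and $p/\pc\to\infty$. The last condition is automatic if $\gamma>0$. For every fixed $k\ge1$,
\begin{equation}\label{eq:main}
\ell_n^{-1}(\lambda_1,\dots,\lambda_k)\cid\big((\Theta_1/\kappa)^{1/\alpha},\dots,(\Theta_k/\kappa)^{1/\alpha}\big).
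\end{equation}
Moreover, there are random triples $\tau_l=(i_l,j_l,t_l)$, $l\le k$, which whp involve $2k$ distinct rows, such that
\begin{equation}\label{eq:vec}
|Y_{i_lt_l}Y_{j_lt_l}|\cip1\qquad\text{and}\qquad\min_\pm\|v_l\pm c_{\tau_l}\|\cip0 .
\end{equation}
\end{theorem}

For exact power tails the normalization is elementary.

\begin{corollary}\label{cor:power}
Under the assumptions of Theorem~\ref{thm:main}, let $\bar F(x)\sim Ax^{-\alpha}$ with $A>0$, and let $x>0$.
\begin{itemize}
\item[(a)] If $\alpha<2$, then
\[
\P\Big(\Big(\frac{p^2}n\Big)^{1/\alpha}\lambda_1>x\Big)\to\exp\Big(-\frac{2^{\alpha-1}x^\alpha}{\Gamma(1+\alpha)\,\Gamma(1-\alpha/2)^2\,m^2}\Big).
\]
\item[(b)] If $2<\alpha<3$ and $\E\xi^2=1$, then
\[
\P\Big(\Big(\frac{p^2}{n^{\alpha-1}}\Big)^{1/\alpha}\lambda_1>x\Big)\to\exp\Big(-\frac{2^{\alpha-1}A^2\,\Gamma(1+\alpha/2)^2}{\Gamma(1+\alpha)}\Big(\frac x{1-\gamma}\Big)^\alpha\Big).
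\]
\end{itemize}
\end{corollary}

\subsection{The phase transition}
At or below the critical dimension we necessarily have $\gamma=0$, and therefore $m=1$.

\begin{theorem}\label{thm:crit}
Assume \eqref{eq:tail} and \eqref{eq:growth}.
\begin{itemize}
\item[(a)] Suppose $p/\pc\to c\in(0,\infty)$. Let $\{(\chi,\chi')\}$ be a Poisson process with intensity $\frac12c^2\omega^2\,\nu\otimes\nu$. Let $\rho_1>\rho_2>\cdots$ be the ordered values of $((1+\chi)(1+\chi'))^{-1/2}$. Then, for every fixed $k$,
\[
(\lambda_l,\lambda_{p+1-l})_{l\le k}\cid(1-\rho_l,1+\rho_l)_{l\le k}.
\]
\item[(b)] If $p/\pc\to0$, then $\|\bR-\bI\|\cip0$.
\end{itemize}
\end{theorem}

Passing to subsequences along which $p/\pc$ converges in $[0,\infty]$, we obtain the following from the two theorems.

\begin{corollary}
Assume \eqref{eq:tail} and \eqref{eq:growth}. Then $\lambda_1\cip0$ if and only if $p/\pc\to\infty$, and $\|\bR-\bI\|\cip0$ if and only if $p/\pc\to0$.
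\end{corollary}

\begin{remark}
A beta integral shows that, for integers $k\ge2$,
\[
\E\sum_l(2\rho_l^2)^k=2^{k-1}c^2\Big(\frac{\Gamma(1+\ba/2)\,\Gamma(k-\alpha/2)}{\Gamma(k)}\Big)^2 .
\]
For $\alpha\ne2$, after matching the normalizations of $\pc$, these are the cumulants found in \cite{HHS} for the limit of $\tr(\bR^2)$. Each jump of that limit thus corresponds to a pair of outlying eigenvalues $1\pm\rho_l$.
\end{remark}

\section{An example and discussion}\label{sec:disc}

\subsection{Cauchy entries}
Let $\xi$ be Cauchy, so that $\alpha=1$ and $\beta=1/2$. An integration by parts turns \eqref{eq:m} into
\[
m=e^{\vartheta^2/4}\operatorname{erfc}(\vartheta/2),\qquad \gamma=\tfrac{\sqrt\pi}2\,\vartheta m .
\]
By Corollary~\ref{cor:power}, if $p/\sqrt n\to\infty$, then $p^2\lambda_1/n$ is asymptotically exponential with mean $\pi m^2$.

\subsection{The role of the other rows}
Consider a collision with entries $U,U'$, and let $r,r'$ be the remaining parts of its two rows. The $2\times2$ block of $\bR$ formed by these rows has an eigenvalue close to $\frac12\|r/U-r'/U'\|^2$. The proof shows that, in the full matrix, $r/U-r'/U'$ must first be projected away from the span of the other rows. For $\alpha\ge2$ this multiplies the eigenvalue by $1-\gamma$. For $\alpha<2$ a few entries carry most of $\|r\|^2$, so the factor is random. It is averaged through the mean of $P_{tt}^{\alpha/2}$, which is where $m$ comes from.

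\subsection{Cases that are not covered}
Proposition~\ref{prop:smin} uses $\gamma<1$, and we make no claim for $\gamma\ge1$. Several estimates lose a factor $n^{o(1)}$, so we do not treat the boundary case $\alpha=3$ with $L(x)\to\infty$. Finally, as in \cite{HM,HHS}, sample means are not subtracted in the definition of $\bR$.

\section{Proofs of the main theorems}\label{sec:proofs}

In Theorems~\ref{thm:main} and~\ref{thm:crit}(a), $u$ is bounded away from zero. It suffices to argue along subsequences on which $\log u/\log n$ converges. This leaves two cases: either $u\ge n^{c_0}$ for some $c_0>0$, or $u=n^{o(1)}$.

\subsection{Proof of Theorem~\ref{thm:main} when $u\ge n^{c_0}$}
For a fixed $\eps>0$ put
\[
h=un^{-\eps},\qquad M=n^{8\eps/\alpha}.
\]
We choose $\eps$ so small that $h\ge M^{12}$ and $n^{9\eps}M^2\le n^{1/4}$. Note that $M\ge n^{8\eps/3}$ and $nq(M)\le n^{-8\eps+o(1)}$.

Use the splitting \eqref{eq:split} at level $h$. List the collisions as $(i_k,j_k,t_k)$, $k\le K$, with collision vectors $c_k$ and entries $U_k=Z_{i_kt_k}$, $U_k'=Z_{j_kt_k}$. Let $I$ be the set of their rows and $T$ the set of their columns. Let $\bZ_0,\bB_0$ be the restrictions of $\bZ,\bB$ to the columns in $T$. Let $\bZ_1$ be the restriction of $\bZ$ to the other columns, and let $\bZ_{1,I}$ consist of the rows of $\bZ_1$ in $I$.

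\medskip\noindent\textbf{Step 1: collisions are isolated.}
Call an entry \emph{adjacent} to a triple $(i,j,t)$ if it lies in row $i$, row $j$ or column $t$ and is neither $Z_{it}$ nor $Z_{jt}$. There are at most $3n$ such entries, and they are independent of the event that the triple is a collision. By \eqref{eq:scales},
\[
\E K=n\binom p2q(h)^2=n^{2\alpha\eps+o(1)}\le n^{6\eps}.
\]
Summed over all collisions, the expected number of adjacent entries of modulus above $M$ is at most $3n^{1+6\eps}q(M)\to0$. By Lemma~\ref{lem:mom}, the expected sum of squares of the other adjacent entries is at most $n^{6\eps+o(1)}M^2$.

Hence whp $K\le n^{7\eps}$, no entry adjacent to a collision exceeds $M$ in modulus, and
\begin{equation}\label{eq:adj}
\|\bB_0\|\le M^3,\qquad\|\bZ_{1,I}\|\le M^3 .
\end{equation}
In particular, distinct collisions then share no row and no column.

Lemma~\ref{lem:mom} and (A1) give $\|\bB\|\prec h$. Since $h>\log n$, the matrix $\bZ_1$ contains every column of $\widehat\bZ$. So by Proposition~\ref{prop:smin}, whp
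\begin{equation}\label{eq:norms}
\|\bB\|\le hn^{\eps/4},\qquad\smin(\bZ)\ge\smin(\bZ_1)\ge n^{-\eps/4}.
\end{equation}

\medskip\noindent\textbf{Step 2: an effective diagonal matrix.}
Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the rows of $\bZ_1$ with index outside $I$. Where convenient, we extend $\Pi$ by zeros to $\R^n$. We have $\tr\Pi\ge n-K-p$.

Let $\bP_0$ be the projection of $\R^n$ onto the orthogonal complement of the rows of $\bZ$ outside $I$. The ranges of $\bP$ and $\Pi$ are subspaces of the range of $\bP_0$, of codimension at most $2K$ and $K$. Therefore $\sum_t|P_{tt}-\Pi_{tt}|\le3K$. Since $|x^\beta-y^\beta|\le|x-y|^\beta$, Jensen's inequality and Proposition~\ref{prop:proj} give
\begin{equation}\label{eq:Pi}
\frac1n\sum_t\Pi_{tt}^\beta\cip m .
\end{equation}

Let $\mathcal G$ be the $\sigma$-field generated by $\bH$ and the rows outside $I$. Then $\Pi$ is $\mathcal G$-measurable. So is the event $\Omega$ that $K\le n^{7\eps}$ and no entry adjacent to a collision exceeds $h$ in modulus, and $\Omega$ holds whp. Given $\mathcal G$, on $\Omega$, the entries of $\bZ_{1,I}$ are iid with the law of $Z$ conditioned on $|Z|\le h$.

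We couple these entries with iid unconditioned copies $\tilde Z_{it}$ of $Z$. The conditional probability that the coupling fails, or that some $|\tilde Z_{it}|$ exceeds $M$, is at most $4Knq(M)\le n^{-\eps+o(1)}$. Put
\[
Q_i=\sum_{t\notin T}\Pi_{tt}\tilde Z_{it}^2\quad(i\in I),\qquad
\zeta_k=\frac{u^2}2\Big(\frac{Q_{i_k}}{U_k^2}+\frac{Q_{j_k}}{U_k'^2}\Big).
\]
Apply Lemma~\ref{lem:quad} conditionally on $\mathcal G$ to each entry of the matrix below, and bound the spectral norm by the Frobenius norm. This yields
\[
\big\|\bZ_{1,I}\Pi\bZ_{1,I}^\top-\diag(Q_i)_{i\in I}\big\|\prec n^{7\eps}M^2n^{-1/2}.
\]

Let $\bF$ and $\bJ$ be the $p\times K$ matrices whose $k$th columns are
\[
\frac1{\sqrt2}\Big(\frac{e_{i_k}}{U_k}-\frac{e_{j_k}}{U_k'}\Big)\qquad\text{and}\qquad\frac12\Big(\frac{e_{i_k}}{U_k}+\frac{e_{j_k}}{U_k'}\Big),
\]
respectively. On $\Omega$ both have norm at most $1/h$. Define $N(a)=(\sum_k\zeta_ka_k^2)^{1/2}$ for $a\in\R^K$. Since $u^2/h^2=n^{2\eps}$ and $n^{9\eps}M^2\le n^{1/4}$, whp
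\begin{equation}\label{eq:eff}
\Big|u\|\Pi\bZ_1^\top\bF a\|-N(a)\Big|\le n^{-1/10}\|a\|\qquad\text{for all }a\in\R^K .
\end{equation}

\medskip\noindent\textbf{Step 3: the $\zeta_k$ are asymptotically Poisson.}
Fix $\delta>0$, and call a collision \emph{strong} if $\min(|U_k|,|U_k'|)>\delta u$. The columns of $\bZ$ are iid. A given column has three entries of modulus above $\delta u$ with probability $O(p^3q(u)^3)=O(n^{-3/2})$. Also, $q(u/\sqrt x)/q(u)\to x^{\alpha/2}$. By \eqref{eq:scales} and the Poisson approximation of the binomial law, the points $(u^2/U_k^2,u^2/U_k'^2)$ of the strong collisions converge to a Poisson process with intensity $\nu\otimes\nu$ on $[0,\delta^{-2}]^2$.

Given $\mathcal G$, on $\Omega$, the $Q_i$ are iid. By \eqref{eq:Pi} and Lemma~\ref{lem:weighted}(b), their conditional law converges weakly, in probability, to that of $Q^{(m)}$. So the marked points of the strong collisions converge to the marked process of Lemma~\ref{lem:map}, restricted to $[0,\delta^{-2}]^2$.

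Now fix $x>0$ and consider the other collisions. The inequality $\zeta_k\le x$ forces $Q_{i_k}\le2xU_k^2/u^2$ and $Q_{j_k}\le2xU_k'^2/u^2$. Both right-hand sides are at least $2xn^{-2\eps}\ge n^{-1/2}$. By Lemma~\ref{lem:weighted}(a), on $\Omega$,
\[
\P(\zeta_k\le x\mid\mathcal G)\le C\psi(U_k)\psi(U_k'),\qquad\psi(y)=\min\{1,(y/u)^8\}.
\]
Let $\delta<1$. The expected number, on $\Omega$, of collisions that are not strong and have $\zeta_k\le x$ is therefore at most
\[
Cn\binom p2\,\E[\psi(Z)]\;\E[\psi(Z);|Z|\le\delta u]\le C\delta^{8-\alpha}+o(1),
\]
by Karamata's theorem and \eqref{eq:scales}. Here $C$ does not depend on $\delta$.

Let $\delta\downarrow0$ and use Lemma~\ref{lem:map}. We conclude that $\{\zeta_k\}$ converges, as a point process on $[0,\infty)$, to a Poisson process with mean function $\kappa x^\alpha$. Relabel the collisions so that $\zeta_1\le\zeta_2\le\cdots$. Then, for each fixed $k$,
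\begin{equation}\label{eq:zeta}
(\zeta_1,\dots,\zeta_k)\cid\big((\Theta_l/\kappa)^{1/\alpha}\big)_{l\le k}.
\end{equation}

\medskip\noindent\textbf{Step 4: comparison of quadratic forms.}
We work on the event where the conclusions of Step~1 and \eqref{eq:eff} hold. The argument is now deterministic. For $v=\bD^{1/2}w$ we have $v^\top\bR v=\|\bZ^\top w\|^2$. Every $w\in\R^p$ has a unique linear decomposition
\[
w=\bF a+\bJ\sigma+z,\qquad a,\sigma\in\R^K,\quad z_i=0\text{ for }i\in I .
\]
Since the collisions are isolated,
\begin{equation}\label{eq:ident}
\bZ_0^\top w=\sigma+\bB_0^\top w,\qquad\Pi\bZ_1^\top z=0,\qquad\|\bD^{1/2}w\|^2\ge\|a\|^2+\tfrac12\|\sigma\|^2 .
\end{equation}
We prove two claims. In both, $o(1)$ is a deterministic sequence tending to zero.

\smallskip\noindent\emph{Claim 1. There is a linear map $a\mapsto w$ such that $\|\bD^{1/2}w\|\ge\|a\|$ and $u\|\bZ^\top w\|\le N(a)+o(1)\|a\|$.}

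Given $a$, let $z$ be the vector supported outside $I$ for which $\bZ_1^\top(\bF a+z)=\Pi\bZ_1^\top\bF a$. By \eqref{eq:adj},
\[
\|\bZ_1^\top z\|\le\|\bZ_1^\top\bF a\|\le M^3\|a\|/h .
\]
So \eqref{eq:norms} gives $\|\bF a+z\|\le2M^4\|a\|/h$. Put $\sigma=-\bB_0^\top(\bF a+z)$, so that $\|\sigma\|\le2M^7\|a\|/h$, and let $w=\bF a+\bJ\sigma+z$. By \eqref{eq:ident},
\[
\bZ_0^\top w=\bB_0^\top\bJ\sigma,\qquad\bZ_1^\top w=\Pi\bZ_1^\top\bF a+\bZ_1^\top\bJ\sigma .
\]
Each of the two terms containing $\sigma$ has norm at most $2M^{10}\|a\|/h^2$. Moreover, $uM^{10}/h^2=n^\eps M^{10}/h\to0$. The claim follows from \eqref{eq:eff} and \eqref{eq:ident}.

\smallskip\noindent\emph{Claim 2. Fix $x>0$. If $\|\bD^{1/2}w\|=1$ and $u^2\|\bZ^\top w\|^2\le x$, then the component $a$ of $w$ satisfies}
\[
\Big\|\bD^{1/2}w-\sum_ka_kc_k\Big\|\le o(1),\qquad N(a)\le u\|\bZ^\top w\|+o(1).
\]

By \eqref{eq:norms}, $\|w\|\le\sqrt x\,n^{\eps/4}/u$. Hence
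\[
\|\bB\|\,\|w\|\le\sqrt x\,n^{-\eps/2},\qquad\|\bH^\top w\|\le\|\bZ^\top w\|+\|\bB\|\,\|w\|=o(1).
\]
Let $\tilde\bD=\diag(\bH\bH^\top)$. Every row of $\bB$ has norm at most $\|\bB\|$, so
\[
\|(\bD^{1/2}-\tilde\bD^{1/2})w\|\le\|\bB\|\,\|w\|=o(1).
\]
Next, $\tilde\bD^{1/2}\bF a=\sum_ka_kc_k$. A column outside $T$ contains at most one nonzero entry of $\bH$, and so
\[
\|\tilde\bD^{1/2}(\bJ\sigma+z)\|^2=\tfrac12\|\sigma\|^2+\|\tilde\bD^{1/2}z\|^2\le\|\sigma\|^2+\|\tilde\bD^{1/2}z\|^2=\|\bH^\top w\|^2 .
\]
This proves the first assertion.

For the second, \eqref{eq:ident} and \eqref{eq:adj} give $\|\sigma\|\le\|\bZ^\top w\|+M^3\|w\|\le2\sqrt x\,M^4/u$. Therefore
\[
u\|\bZ^\top w\|\ge u\|\Pi\bZ_1^\top w\|\ge u\|\Pi\bZ_1^\top\bF a\|-2\sqrt x\,M^7/h .
\]
Now use \eqref{eq:eff} and $\|a\|\le1$.

\medskip\noindent\textbf{Step 5: conclusion.}
Fix $k$. Apply Claim~1 to the vectors $a$ supported on $\{1,\dots,k\}$. The Courant--Fischer theorem gives $u\sqrt{\lambda_k}\le\sqrt{\zeta_k}+o_\P(1)$. In particular, $u^2\lambda_k$ is tight by \eqref{eq:zeta}.

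On the event $u^2\lambda_k\le x$, Claim~2 applies to $w=\bD^{-1/2}v$ for every unit vector $v$ in the span of $v_1,\dots,v_k$. The $c_l$ are orthonormal, so the linear map $v\mapsto a$ is an isometry on this span up to an error $o(1)$. By counting dimensions, some such $v$ has $a_1=\dots=a_{k-1}=0$. For this $v$,
\[
(1-o(1))\sqrt{\zeta_k}\le N(a)\le u\sqrt{\lambda_k}+o(1).
\]
As $x$ is arbitrary, $u^2\lambda_k-\zeta_k\cip0$. Together with \eqref{eq:zeta}, this proves \eqref{eq:main}.

Let $a^{(l)}$ be the image of $v_l$. These vectors are orthonormal up to $o_\P(1)$, and $N(a^{(l)})^2\le\zeta_l+o_\P(1)$. Suppose that $a^{(j)}=\pm e_j+o_\P(1)$ for all $j<l$. Then the first $l-1$ coordinates of $a^{(l)}$ are $o_\P(1)$, and so
\[
N(a^{(l)})^2\ge\zeta_l+(\zeta_{l+1}-\zeta_l)\big(1-(a^{(l)}_l)^2\big)-o_\P(1).
\]
By \eqref{eq:zeta}, the gap $\zeta_{l+1}-\zeta_l$ has an almost surely positive limit in distribution. Hence $a^{(l)}=\pm e_l+o_\P(1)$. By induction and Claim~2, $v_l=\pm c_l+o_\P(1)$ for all $l\le k$.

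Finally, $D_{i_l}-U_l^2\le2M^6$ by \eqref{eq:adj}, while $U_l^2\ge M^{24}$. The same holds in row $j_l$. This completes the proof of \eqref{eq:vec}. \qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:crit}(a) when $u=n^{o(1)}$}
By \eqref{eq:ratio}, $p=n^{(\ba-1)/2+o(1)}$. In particular, $\gamma=0$ and $m=1$. Fix $\eps\in(0,1/30]$ such that $p\le n^{1-6\eps}$ for large $n$. We use \eqref{eq:split} at level $h=n^{-\eps}$. From \eqref{eq:scales} we get $np^2q(h)^2\le n^{6\eps}$.

\medskip\noindent\textbf{Step 1: block structure.}
The expected number of pairs of distinct collisions that share a row is at most a constant times
\begin{equation}\label{eq:share}
np^3q(h)^3+n^2p^3q(h)^4\le n^{-1/2+9\eps}+n^{12\eps}/p\to0 .
\end{equation}
So whp the collisions have disjoint rows, and each column contains at most two nonzero entries of $\bH$. Define
\[
\bC=\bD^{-1/2}\off(\bH\bH^\top)\bD^{-1/2}.
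\]
On this event, $\bI+\bC$ is a direct sum of an identity matrix and of one $2\times2$ block for each collision $\tau=(i,j,t)$. That block has eigenvalues $1\pm|Y_{it}Y_{jt}|$, and $c_\tau$ is an eigenvector for the smaller one. We claim that
\begin{equation}\label{eq:near}
\|\bR-\bI-\bC\|\prec n^{-\eps}.
\end{equation}

Since $\bH\bB^\top$ has zero diagonal,
\[
\bR-\bI-\bC=\bD^{-1/2}\big(\bH\bB^\top+\bB\bH^\top+\off(\bB\bB^\top)\big)\bD^{-1/2}.
\]
By Proposition~\ref{prop:smin}, $\|\bD^{-1}\|\le\smin(\bZ)^{-2}\prec1$. By Lemma~\ref{lem:mom}, the entries of $\bB$ have second moment at most $n^{-1+o(1)}$ and mean $\mu$ with $|\mu|\le n^{-1+2\eps}$.

The rows of $\bD^{-1/2}\bH$ have norm at most one, and its columns have at most two nonzero entries. By Cauchy--Schwarz, $\|\bD^{-1/2}\bH\|\le\sqrt2$. Let $S$ be the set of nonzero columns of $\bH$, and let $\bB_S$ be the restriction of $\bB$ to these columns. Then $\E|S|\le npq(h)\le n^{1/2+3\eps}$, so whp $|S|\le n^{1-6\eps}$. Given $\bH$, the entries of $\bB_S$ are independent. Each is zero or has the law of $Z$ conditioned on $|Z|\le h$. Thus (A1) gives $\|\bB_S\|\prec n^{-\eps}$, and therefore $\|\bD^{-1/2}\bH\bB^\top\|\prec n^{-\eps}$.

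The matrix $\E\bB\bB^\top$ equals a multiple of $\bI$, of size at most $n^{o(1)}$, plus a matrix of norm $np\mu^2\le n^{-2\eps}$. By Bernstein's inequality, the expected maximum of the squared column norms of $\bB$ is at most $n^{o(1)}(p/n+h^2)\le n^{-2\eps+o(1)}$. So (A2) gives
\[
\E\|\bB\bB^\top-\E\bB\bB^\top\|\le n^{-\eps+o(1)}.
\]
Since $\|\off(\bA)\|\le2\|\bA-s\bI\|$ for every real $s$, we get $\|\off(\bB\bB^\top)\|\prec n^{-\eps}$. This proves \eqref{eq:near}.

\medskip\noindent\textbf{Step 2: Poisson convergence.}
To a collision $(i,j,t)$ attach
\[
\chi=\frac{D_i-Z_{it}^2}{Z_{it}^2},\qquad\chi'=\frac{D_j-Z_{jt}^2}{Z_{jt}^2},
\]
so that $|Y_{it}Y_{jt}|=((1+\chi)(1+\chi'))^{-1/2}$. The variable $Q_n=D_1-Z_{11}^2$ is independent of $Z_{11}$, and $Q_n\cid Q^{(1)}$ by Lemma~\ref{lem:weighted}(b). As in Breiman's lemma \cite{Br}, for $x>0$,
\begin{equation}\label{eq:breiman}
\frac{\P\big(|Z_{11}|>h,\ u^2Q_n/Z_{11}^2\le x\big)}{q(u)}\to x^{\alpha/2}\,\E\big[(Q^{(1)})^{-\alpha/2}\big]=\omega x^{\alpha/2}.
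\end{equation}
To see this, condition on $Q_n=y$. The ratio then converges to $(x/y)^{\alpha/2}$, locally uniformly in $y>0$, because $h/u\to0$. Since $h/u\ge n^{-1/4}$ and $\alpha<3$, Potter's bounds dominate it by $C(1+\max(y,n^{-1/2})^{-3/2})$. At $y=Q_n$ this bound has a bounded second moment, by Lemma~\ref{lem:weighted}(a).

The rows are independent. So by \eqref{eq:scales} and \eqref{eq:breiman}, the mean measure of the points $(u^2\chi,u^2\chi')$ converges vaguely on $[0,\infty)^2$ to $\omega^2\nu\otimes\nu$.

Take finitely many disjoint bounded rectangles. Consider the indicators that a given triple is a collision whose point lies in a given rectangle. Declare two indicators neighbors if their triples share a row. Each indicator is independent of the family of its non-neighbors, and both sums in (A4) are bounded by a constant times \eqref{eq:share}. Hence
\begin{equation}\label{eq:ppp}
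\{(u^2\chi,u^2\chi')\}\ \text{ converges to a Poisson process with intensity }\omega^2\nu\otimes\nu .
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
Suppose first that $p/\pc\to c$. Then $u^{2\alpha}\to c^2/2$, so $\{(\chi,\chi')\}$ converges to the process in Theorem~\ref{thm:crit}(a). The sets $\{((1+\chi)(1+\chi'))^{-1/2}\ge\rho\}$ with $\rho>0$ are compact. The assertion now follows from the block structure, \eqref{eq:near} and Weyl's inequality.

Suppose next that $u\to\infty$. The function
\[
g_n(y,y')=u^2\Big(1-\big((1+y/u^2)(1+y'/u^2)\big)^{-1/2}\Big)
\]
converges to $(y+y')/2$ locally uniformly on $[0,\infty)^2$. For fixed $x$, the sets $\{g_n\le x\}$ are uniformly bounded for large $n$. By \eqref{eq:ppp} and Lemma~\ref{lem:map}, the smallest eigenvalues of $\bI+\bC$ satisfy \eqref{eq:main}. In particular, the corresponding collisions have $|Y_{it}Y_{jt}|\cip1$.

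By \eqref{eq:near} and $u=n^{o(1)}$, we have $u^2\|\bR-\bI-\bC\|\cip0$. Weyl's inequality gives \eqref{eq:main} for $\bR$. The limiting points are almost surely distinct, so the Davis--Kahan inequality gives \eqref{eq:vec}. \qed

\subsection{Proof of Theorem~\ref{thm:crit}(b) and Corollary~\ref{cor:power}}
Let $p/\pc\to0$ and $c>0$. Add independent rows until there are $\lceil c\pc\rceil$ of them, and call the new correlation matrix $\bR'$. Then $\bR$ is a principal submatrix of $\bR'$. By part (a), $\|\bR-\bI\|\le\|\bR'-\bI\|\cid\rho_1$. As $c\downarrow0$, the intensity tends to zero and $\rho_1\cip0$. This proves part (b).

If $\bar F(x)\sim Ax^{-\alpha}$, then $u_n^{2\alpha}\sim A^2np^2/2$. For $\alpha<2$ we have $b_n^\alpha\sim\Gamma(1-\alpha/2)An$. For $\alpha>2$ and $\E\xi^2=1$ we have $b_n^2\sim n$. Substituting these in \eqref{eq:main} with $k=1$ proves the corollary. \qed

\section{Proofs for Section~\ref{sec:prelim}}\label{sec:aux}

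\subsection{Proof of Lemma~\ref{lem:mom}}
By Karamata's theorem, $\E[\xi^2;|\xi|\le x]=x^{2-2\beta+o(1)}$ as $x\to\infty$. Also $|\E[\xi;|\xi|\le x]|\le x^{1-\alpha+o(1)}$. For $\alpha\le1$ this follows by taking the modulus inside. For $\alpha>1$ it follows from $\E\xi=0$ and the bound on $\E[|\xi|;|\xi|>x]$.

Take $x=yb_n\to\infty$ and use $b_n=n^{1/(2\beta)+o(1)}$ and $\alpha/\beta=\ba\ge2$. Conditioning changes the moments by a factor $1+o(1)$. Finally, $\bar F(x)\le2\phi(x^{-2})$, and $n\phi((b_n\log n)^{-2})\to0$ by regular variation. \qed

\subsection{Proof of Lemma~\ref{lem:quad}}
By Lemma~\ref{lem:mom}, the entries have mean $\mu$ and variance $s$ with $|\mu|\le Mn^{-1+o(1)}$ and $s\le M^2n^{-1+o(1)}$. Let $\bA'$ be $\off(\bA)$ for the first term and $\bA$ for the second, so that $\|\bA'\|\le2$. Write each vector as its mean plus a centered part. Either second moment is then at most
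\[
C\big(s^2\tr(\bA'^2)+s\mu^2\|\bA'\mathbf 1\|^2+\mu^4(\mathbf 1^\top\bA'\mathbf 1)^2\big)\le C(s^2n+s\mu^2n+\mu^4n^2),
\]
where $\mathbf 1$ is the vector of ones. This is at most $M^4n^{-1+o(1)}$. \qed

\subsection{Proof of Lemma~\ref{lem:weighted}}
We have $\E e^{-sQ_n}=\prod_t(1-\phi(s\pi_t/b_n^2))$. Since $n\phi(z/b_n^2)\to z^\beta$ uniformly for $z$ in bounded subsets of $[0,\infty)$, part (b) follows.

For part (a) we may assume $y\le c/2$. At least $cn/2$ of the weights are at least $c/2$. Put $z=c/(2y)\in[1,\sqrt n]$. Then $z/b_n^2\to0$, and Potter's bounds give $n\phi(z/b_n^2)\ge z^{\beta/2}/2$. Therefore
\[
\P(Q_n\le y)\le e\,\E e^{-Q_n/y}\le e\exp(-cz^{\beta/2}/4)\le Cy^4 . \qed
\]

\subsection{Proof of Proposition~\ref{prop:smin}}
We bound all negative moments of the singular values by induction. The first moment is handled as in Tao and Vu \cite{TV}, through distances from rows to subspaces.

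By Lemma~\ref{lem:mom}, the expected fraction of deleted columns is at most $pq(\log n)\to0$. Condition on the set of retained columns. We may assume that their number $n'$ satisfies $n'-p\ge cn$, where $c=(1-\gamma)/2$. The rows $r_1,\dots,r_p$ of $\widehat\bZ$ now have iid entries with the law of $Z$ conditioned on $|Z|\le\log n$. Lemma~\ref{lem:mom} and Bernstein's inequality give
\begin{equation}\label{eq:rows}
\|\E r_ir_i^\top\|\le n^{-1+o(1)},\qquad\max_i\|r_i\|^2\prec1 .
\end{equation}

\medskip\noindent\textbf{Step 1: distances.}
Let $d_i$ be the distance from $r_i$ to the span of the other rows. We claim that
\begin{equation}\label{eq:dist}
\max_id_i^{-1}\prec1 .
\end{equation}
Fix $\eta\in(0,1/10)$ and put $y=n^{-\eta}$. Condition on the other rows. Then $d_i=\|\bP'r_i\|$ for a fixed projection $\bP'$ of rank at least $cn$.

Let $S$ be the set of coordinates of $r_i$ with modulus above $y$. Since $q(y)\to0$, we have $|S|\le cn/2$ outside an event of exponentially small probability. Condition also on $S$ and on the coordinates in $S$. The other coordinates are iid and bounded by $y$. By Lemma~\ref{lem:mom}, their variance is $y^{2-2\beta}n^{-1+o(1)}$. Hence the conditional mean of $d_i^2$ is at least
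\[
y^{2-2\beta}n^{-1+o(1)}\sum_{t\notin S}P'_{tt}\ge y^2n^{2\beta\eta+o(1)}.
\]
The distance is a convex $1$-Lipschitz function of these coordinates. By (A3), its median differs from its $L^2$ norm by at most $Cy$. So the median is at least $2yn^{\beta\eta/2}$ for large $n$. By (A3) again, $d_i\le y$ has conditional probability at most $4\exp(-n^{\beta\eta}/16)$. A union bound over $i$ proves \eqref{eq:dist}.

\medskip\noindent\textbf{Step 2: negative moments.}
Work on the event $\min_id_i>0$, and let $\bG=(\widehat\bZ\widehat\bZ^\top)^{-1}$. Let $\widehat\bZ_i$ be $\widehat\bZ$ without row $i$. Let $\bG_i$ be $(\widehat\bZ_i\widehat\bZ_i^\top)^{-1}$, padded with zeros in row and column $i$. Let $\bA_i$ be the Moore--Penrose inverse of $\widehat\bZ_i^\top\widehat\bZ_i$; it is always defined and is independent of $r_i$. Block inversion gives
\[
\bG=\bG_i+d_i^{-2}ww^\top,\qquad w=e_i-\bG_i\widehat\bZ r_i,\qquad\bG e_i=d_i^{-2}w .
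\]
In particular, $\tr\bG=\sum_id_i^{-2}\prec n$, and $\tr\bA_i^k=\tr\bG_i^k\le\tr\bG^k$ for $k\ge1$.

The singular value decomposition of $\widehat\bZ_i$ shows that
\[
w^\top\bG_i^{j-1}w=1_{\{j=1\}}+r_i^\top\bA_i^jr_i,\qquad j\ge1 .
\]
This is at most $\mu_j:=1+r_i^\top\bA_i^jr_i$. The numbers $\mu_j$ are the moments of a measure on $[0,\infty)$ with mass $\mu_0=1+\|r_i\|^2$. By H\"older's inequality, $\mu_j\le\mu_k^{j/k}\mu_0^{1-j/k}$ for $j\le k$.

Now expand $\bG^{k-1}$ in the identity $(\bG^{k+1})_{ii}=d_i^{-4}w^\top\bG^{k-1}w$. For $k\ge1$ we obtain
\begin{align*}
(\bG^{k+1})_{ii}&=\sum_{l=1}^kd_i^{-2(l+1)}\sum_{\substack{j_1+\dots+j_l=k\\j_1,\dots,j_l\ge1}}\ \prod_{a=1}^lw^\top\bG_i^{j_a-1}w\\
&\le2^k\max(1,d_i^{-2})^{k+1}\,(1+\|r_i\|^2)^{k-1}\,(1+r_i^\top\bA_i^kr_i).
\end{align*}
By \eqref{eq:rows} and independence, $\sum_ir_i^\top\bA_i^kr_i/\tr\bA_i^k$ has expectation at most $n^{o(1)}$, with the convention $0/0=0$. By Markov's inequality, $\sum_ir_i^\top\bA_i^kr_i\prec\tr\bG^k$.

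Summing the last display over $i$ and using \eqref{eq:rows} and \eqref{eq:dist}, we get
\[
\tr\bG^{k+1}\prec n+\tr\bG^k\qquad\text{for every fixed }k .
\]
By induction, $\|\bG\|^k\le\tr\bG^k\prec n$. Since $k$ is arbitrary, $\|\bG\|\prec1$. \qed

\subsection{Proof of Proposition~\ref{prop:proj}}
Let $\bZ'$ consist of the first two columns of $\bZ$, and let $\bZ''$ consist of the others. By Proposition~\ref{prop:smin}, applied with $n-2$ columns, whp $\bG''=(\bZ''\bZ''^\top)^{-1}$ exists, and $\|\bG''\|\prec1$. By the Woodbury identity, the upper left $2\times2$ block of $\bP$ is
\[
(\bI+\bZ'^\top\bG''\bZ')^{-1}.
\]
Let $g_i$ be the diagonal entries of $\bG''$, and put $V_t=\sum_ig_iZ_{it}^2$ for $t=1,2$. Whp no entry of $\bZ'$ exceeds $n^{1/8}$ in modulus. So Lemma~\ref{lem:quad} gives
\[
\|\bZ'^\top\bG''\bZ'-\diag(V_1,V_2)\|\cip0 .
\]
Both matrices are positive semidefinite. It follows that $P_{tt}=(1+V_t)^{-1}+o_\P(1)$ for $t=1,2$.

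Given $\bZ''$, the variables $V_1,V_2$ are iid with Laplace transform $\prod_i(1-\phi(sg_i/b_n^2))$. Put $\vartheta_n=\sum_i\phi(g_i/b_n^2)$. Since $\max_ig_i/b_n^2\cip0$ and $\phi$ is regularly varying at zero, for each fixed $s>0$ this transform equals
\[
\exp\big(-\vartheta_ns^\beta(1+o_\P(1))\big)=\exp(-\vartheta_ns^\beta)+o_\P(1).
\]
We combine this with $(1+V)^{-a}=\Gamma(a)^{-1}\int_0^\infty s^{a-1}e^{-s-sV}ds$ and dominated convergence. For every $a>0$,
\[
\E[(1+V_t)^{-a}\mid\bZ'']=\Psi_a(\vartheta_n)+o_\P(1).
\]
The $P_{tt}$ are exchangeable and lie in $[0,1]$. So, for any constant $y$,
\[
\E\Big(\frac1n\sum_tP_{tt}^a-y\Big)^2=\E\big[(P_{11}^a-y)(P_{22}^a-y)\big]+o(1)=\E\big(\Psi_a(\vartheta_n)-y\big)^2+o(1).
\]

First take $a=1$ and $y=1-\gamma$. The left-hand side tends to zero, because whp $\tr\bP=n-p$. Hence $\Psi_1(\vartheta_n)\cip1-\gamma$, and so $\vartheta_n\cip\vartheta$. Now take $a=\beta$ and $y=m$. The right-hand side tends to zero, which proves the proposition. \qed

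\subsection{Proof of Lemma~\ref{lem:map}}
Since $\alpha/(2\beta)=\ba/2$,
\[
\E\big[(Q^{(m)})^{-\alpha/2}\big]=\frac1{\Gamma(\alpha/2)}\int_0^\infty s^{\alpha/2-1}e^{-ms^\beta}ds=\frac{\Gamma(\ba/2)}{\beta\,\Gamma(\alpha/2)}\,m^{-\ba/2}=\omega .
\]
We have $\E\,\nu\{\chi:Q\chi\le x\}=\omega x^{\alpha/2}$. So the second assertion follows from the marking and mapping theorems for Poisson processes. The third follows from the Dirichlet integral
\[
\nu\otimes\nu\,\{y+y'\le2x\}=(2x)^\alpha\,\frac{\Gamma(1+\alpha/2)^2}{\Gamma(1+\alpha)}\,. \qed
\]

\appendix
\section*{Appendix: quoted inequalities}

\noindent\textbf{(A1)} (Matrix Bernstein inequality; a consequence of \cite[Theorem~1.6]{Tropp}.)
Let $\bA$ be a $p'\times n'$ matrix with $p',n'\le n$. Suppose that its entries are independent, with $|A_{it}|\le y$, $|\E A_{it}|\le\mu$ and $\E A_{it}^2\le s$. Then, with probability at least $1-1/n$,
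\[
\|\bA\|\le\mu\sqrt{p'n'}+C\big(\sqrt{(p'+n')s\log n}+y\log n\big).
\]

\noindent\textbf{(A2)} (Rudelson's inequality; see \cite[Theorem~5.48]{Ver}.)
Let $\bA$ be a $p\times n$ matrix with iid columns $a_t$, and let $s=\E\max_t\|a_t\|^2$. Then
\[
\E\|\bA\bA^\top-\E\bA\bA^\top\|\le C\Big(\sqrt{\|\E\bA\bA^\top\|\,s\log n}+s\log n\Big).
\]

\noindent\textbf{(A3)} (Talagrand's inequality; see \cite[Corollary~4.10]{Led}.)
Let $f$ be a convex $1$-Lipschitz function of independent variables with values in $[-y,y]$. Then $\P(|f-\operatorname{med}f|\ge sy)\le4e^{-s^2/16}$ for all $s>0$.

\medskip\noindent\textbf{(A4)} (Chen--Stein method; \cite[Theorem~2]{AGG}.)
Let $(I_a)$ be a finite family of indicators, with neighborhoods $N_a\ni a$ such that $I_a$ is independent of $(I_b)_{b\notin N_a}$. The total variation distance between $(I_a)$ and a family of independent Poisson variables with the same means is at most
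\[
C\sum_a\sum_{b\in N_a}\E I_a\,\E I_b+C\sum_a\sum_{b\in N_a\setminus\{a\}}\E[I_aI_b].
\]

\end{document}
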